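\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title{Regular Cellular Resolutions of Non-Orientable Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct minimal free resolutions, supported on regular CW-complexes,
for the ideals of matroids that need not be orientable. Such a resolution
exists for every matroid of rank at most four. In any rank, its existence
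passes from a modular flat to the whole matroid whenever the contraction by
that flat is orientable. The theorem of Novik, Postnikov and Sturmfels on
orientable matroids is the case of a flat of rank zero. The new cases include
all supersolvable matroids, all matroids with an orientable single-element
contraction, and the free extensions of all paving matroids. The problem for
arbitrary matroids of rank at least five remains open.
\end{abstract}

\maketitle

\section{Cellular Resolutions from Matroids}
\label{sec:intro}

The syzygies of a monomial ideal $M$ in a polynomial ring
$\kk[x_1,\dots,x_n]$ can sometimes be read off from a CW-complex. This is most
informative when the complex is \emph{regular}, meaning that every cell is
attached by an embedding of its boundary sphere. The resolution is then
determined by the labeled face poset, and every nonzero entry of its matrices
is a monomial with coefficient $\pm1$. We begin by recalling this
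construction and the ideals to which we apply it.

Let $X$ be a finite regular CW-complex whose vertices are labeled by the
minimal generators of $M$. Write $c'\le c$ if the cell $c'$ lies in the
closure of the cell $c$, and let $m_c$ be the least common multiple of the
labels of the vertices of $c$. Homogenizing the cellular chain complex with
these monomials gives a complex $C_\bullet(X,M)$ of free modules. For a
monomial $m$, let $X_{\le m}$ be the subcomplex of cells $c$ such that $m_c$
divides $m$.

\begin{proposition}[Bayer and Sturmfels {\cite[\S1]{BS}}]
\label{prop:BS}
The complex $C_\bullet(X,M)$ is a free resolution of $M$ if and only if every
nonempty $X_{\le m}$ is acyclic over the field $\kk$. This resolution is
minimal if $m_{c'}\ne m_c$ whenever $c'<c$.
\end{proposition}

As in \cite{NPS}, a complex with both properties is called an
\emph{$M$-complex}.

Let $\M$ be a matroid of rank $r$ on $E=\{1,\dots,n\}$, with rank function
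$\rk$ and closure $\cl$. We write $F\vee G=\cl(F\cup G)$, and
$m(F)=\prod_{i\notin F}x_i$ for a flat $F$. The \emph{matroid ideal} $M$ of
$\M$ is minimally generated by the monomials $m(H)$, where $H$ runs over the
hyperplanes of $\M$. It is the Stanley-Reisner ideal of the independence
complex of the dual matroid. The following notion isolates what we have to
construct. From now on, ``acyclic'' means nonempty with vanishing reduced
homology over $\Z$.

\begin{definition}
\label{def:model}
A \emph{model} of $\M$ is a finite regular CW-complex $X$, together with a
proper flat $z(c)$ for each nonempty cell $c$, such that:
\begin{enumerate}
\item[(M1)] $\dim c=r-1-\rk z(c)$;
\item[(M2)] $z(c')\supseteq z(c)$ whenever $c'\le c$;
\item[(M3)] for each proper flat $F$, the subcomplex
$X_F=\{c: z(c)\supseteq F\}$ is acyclic.
\end{enumerate}
We give the empty cell the dimension $-1$ and the flat $z(\emptyset)=E$.
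\end{definition}

This notion depends only on the lattice of flats. The empty complex is a model
in rank zero, and a point is a model in rank one.

\begin{lemma}
\label{lem:model}
Let $X$ be a model of $\M$. Then $z$ is a bijection from the vertices of $X$
to the hyperplanes of $\M$, and $z(c)$ is the intersection of the hyperplanes
at the vertices of $c$. With the vertex labels $m(z(v))$, the complex $X$ is
an $M$-complex over every field.
\end{lemma}

\begin{proof}
For a hyperplane $H$, the complex $X_H$ is zero-dimensional and acyclic, so it
is a single vertex. We prove the second claim by induction on $d=\dim c$. Let
$d\ge1$, and let $G\supseteq z(c)$ be the intersection in question. By
induction the sphere $\partial c$ lies in $X_G$. If $G\ne z(c)$, then
$\dim X_G\le d-1$ by (M1), so $\partial c$ carries a nonzero reduced homology
class of $X_G$. This contradicts (M3).

It follows that $m_c=m(z(c))$. Hence $X_{\le m}=X_F$, where $F$ is the closure
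of the set of $i$ such that $x_i$ does not divide $m$. This subcomplex is
empty or acyclic. By (M1), cells of different dimensions have different
labels. Now apply Proposition~\ref{prop:BS}.
\end{proof}

Novik, Postnikov and Sturmfels \cite[Theorem~3.3]{NPS} proved that every
orientable matroid has a model, namely the bounded complex of a generic
extension. They resolved the other matroid ideals by means of poset homology,
and asked for $M$-complexes. Swartz \cite{Sw} answered this question for all
matroids, using CW-complexes that are not required to be regular. He attaches
cells along arbitrary maps that represent a homology basis. In rank three
these maps can be chosen to be embeddings, because a graph has a basis of
simple cycles. From rank four on, regularity requires homology bases of
embedded spheres, and Swartz's argument does not provide them. Explicit
versions of his sphere arrangements in rank at most four, containing a regular
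sphere as a subcomplex, were studied by Tu \cite{Tu}. Novik \cite{No} found
simplicial minimal resolutions for finite projective spaces. More recently,
Mantero and Nguyen \cite{MN} resolved all matroid ideals minimally by iterated
mapping cones, which is a purely algebraic construction.

Our main result extends the regular construction beyond orientable matroids.
Recall that a flat $P$ is \emph{modular} if
$\rk F+\rk P=\rk(F\cap P)+\rk(F\vee P)$ for all flats $F$.

\begin{theorem}
\label{thm:main}
{\bf (a)} Let $P$ be a modular flat of $\M$ such that $\M/P$ is orientable.
Then $\M$ has a model if and only if its restriction $\M|P$ has a model.

\smallskip\noindent
{\bf (b)} Every matroid of rank at most four has a model.
\end{theorem}

Taking $P=\cl(\emptyset)$ in (a) gives \cite[Theorem~3.3]{NPS}. Starting from
(b) and applying (a) repeatedly, we obtain the following statement.

\begin{corollary}
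\label{cor:tower}
Suppose that $\M$ has flats $P_1\subset P_2\subset\dots\subset P_k=E$ such
that $\rk P_1\le4$ and, for each $i<k$, the flat $P_i$ is modular in
$\M|P_{i+1}$ and the minor $(\M|P_{i+1})/P_i$ is orientable. Then there is a
regular CW-complex that supports a minimal free resolution of $M$ over every
field.
\end{corollary}

The two parts of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:modular} and~\ref{sec:four}, by explicit constructions.
Section~\ref{sec:families} describes families of arbitrarily large rank to
which the theorem applies. The statement one would like to have is that every
matroid has a model. We neither prove nor disprove this; see
Remark~\ref{rem:open}.

\section{Modular Flats with Orientable Contraction}
\label{sec:modular}

A modular flat makes a matroid behave like a fiber bundle. This idea underlies
Stanley's factorization theorem \cite{St} and the bundles of hyperplane
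arrangements studied by Falk and Proudfoot \cite{FP}. We shall build a model
of $\M$ as a subspace of a join, with one factor coming from $\M|P$ and the
other from $\M/P$. Orientability enters only through the fact that the bounded
complexes of subarrangements are nested.

\begin{proposition}
\label{prop:nested}
Let $\Q$ be a loopless orientable matroid of rank $s\ge1$ on a set $D$. There
are models $B^A$ of $\Q|A$, one for each spanning subset $A\subseteq D$, which
are subspaces of a common sphere and have the following property. Write
$\rho^0$ for the flat attached to a cell $\rho$. If $A\subseteq A'$, then each
closed cell $\overline\rho$ of $B^A$ is a union of cells $\tau$ of $B^{A'}$,
and these cells satisfy $\tau^0\supseteq\rho^0$.
\end{proposition}

\begin{proof}
Choose an orientation of $\Q$ and extend it by an element $g$ in general
position. By the Topological Representation Theorem
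\cite[Theorem~5.2.1]{BLSWZ}, the extension is given by an arrangement of
pseudospheres $S_i$, $i\in D\cup\{g\}$, in the $(s-1)$-sphere. For a spanning
set $A$, the subarrangement indexed by $A\cup\{g\}$ is essential and
represents the restriction to $A\cup\{g\}$, in which $g$ is still in general
position. Its cells form a regular decomposition of the same sphere.

Let $B^A$ consist of the cells whose closure lies in the open positive side of
$S_g$, and put $\rho^0=\{i\in A:\rho\subseteq S_i\}$. This is the bounded
complex of \cite[Theorem~3.3]{NPS}. Conditions (M1) and (M2) are clear. For a
proper flat $F$ of $\Q|A$, the complex $B^A_F$ is the bounded complex of the
contraction by $F$, in which $g$ is neither a loop nor a coloop. It is
contractible by \cite[Theorem~4.5.7]{BLSWZ}, which gives (M3).

The arrangement for $A'$ refines the one for $A$, so $\overline\rho$ is a
union of its cells. The closures of these cells lie in $\overline\rho$, hence
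in the open positive side of $S_g$ and in $S_i$ for every $i\in\rho^0$.
\end{proof}

For the rest of this section, $P\ne E$ is a modular flat of $\M$, and
$\Q=\M/P$ is orientable of rank $s$. Modularity says that every flat $F$ of
$\M$ satisfies
\begin{equation}
\label{eq:rank}
\rk F\;=\;\rk(F\cap P)+\rk_{\Q}(F\setminus P).
\end{equation}
We call a flat $K$ \emph{transversal} if $K\vee P=E$, that is, if
$K\setminus P$ spans $\Q$.

\begin{lemma}
\label{lem:modular}
Let $K$ be a transversal flat.
\begin{enumerate}
\item[(i)] For each flat $G$ with $K\cap P\subseteq G\subseteq P$, there is
exactly one flat $K'\supseteq K$ with $K'\cap P=G$, namely $K'=K\vee G$.
\item[(ii)] For each flat $A$ of $\Q|(K\setminus P)$, the set
$(K\cap P)\cup A$ is a flat of $\M$, of rank $\rk(K\cap P)+\rk_\Q A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $K\cap G=K\cap P$, submodularity and \eqref{eq:rank} give
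\[
\rk(K\vee G)\;\le\;\rk K+\rk G-\rk(K\cap P)\;=\;s+\rk G .
\]
By \eqref{eq:rank}, the flat $(K\vee G)\cap P$ has rank at most $\rk G$. It
contains $G$, so it equals $G$. Any other flat $K'$ as in the statement
contains $K\vee G$ and has the same rank $s+\rk G$, so it equals $K\vee G$.

(ii) The set in question is $K\cap\cl(A\cup P)$. Its rank is given by
\eqref{eq:rank}.
\end{proof}

Let $Y$ be a model of $\M|P$. Consider the pairs $\alpha=(\sigma,K)$ in which
$\sigma$ is a possibly empty cell of $Y$ and $K$ is a transversal flat with
$K\cap P=z(\sigma)$. Order them by
\[
(\sigma',K')\le(\sigma,K)\quad\Longleftrightarrow\quad
\sigma'\le\sigma\ \text{ and }\ K'\supseteq K .
\]
The smallest pair is $(\emptyset,E)$. By Lemma~\ref{lem:modular}(i), the pairs
below $(\sigma,K)$ are exactly the pairs $(\sigma',K\vee z(\sigma'))$ with
$\sigma'\le\sigma$. Thus every lower interval of this poset is isomorphic to a
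lower interval in the face poset of $Y$. By Bj\"orner's characterization of
face posets \cite{Bj}, the pairs are the cells of a regular CW-complex
$\widetilde Y$. Its empty cell is $(\emptyset,E)$, and
$\dim(\sigma,K)=\dim\sigma$.

For a transversal flat $K$, abbreviate $B(K)=B^{K\setminus P}$. The flat
attached to the empty cell of $B(K)$ is $K\setminus P$. We define
\begin{equation}
\label{eq:X}
X\;=\;\bigcup_{\alpha=(\sigma,K)}\overline\alpha * B(K)
\qquad\subseteq\qquad \widetilde Y * B(E),
\end{equation}
where $*$ denotes the topological join.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The case $P=E$ is trivial, so we keep the notation above. Assuming that $Y$
exists, we show that $X$ is a model of $\M$.

\smallskip\noindent\emph{The cells.}
Let $\alpha=(\sigma,K)$, and let $\rho$ be a cell of $B(K)$, where $\alpha$
and $\rho$ are not both empty. Let $\alpha\star\rho$ be the union of the open
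segments from points of the open cell $\alpha$ to points of the open cell
$\rho$. If one of the two cells is empty, let $\alpha\star\rho$ be the other
one. These sets are pairwise disjoint. The closure of $\alpha\star\rho$ is
$\overline\alpha*\overline\rho$, which is a ball of dimension
$\dim\sigma+\dim\rho+1$ with interior $\alpha\star\rho$.

If $\alpha'=(\sigma',K')\le\alpha$, then $K'\supseteq K$, so $\overline\rho$
is a subcomplex of $B(K')$ by Proposition~\ref{prop:nested}. Hence
$\overline\alpha*\overline\rho$ is the union of the cells $\alpha'\star\tau$,
where $\alpha'\le\alpha$ and $\tau$ is a possibly empty cell of $B(K')$
contained in $\overline\rho$. Apart from $\alpha\star\rho$ itself, all these
cells have smaller dimension. Therefore $X$ is a regular CW-complex.

\smallskip\noindent\emph{The flats.}
Put $z(\alpha\star\rho)=z(\sigma)\cup\rho^0$. By
Lemma~\ref{lem:modular}(ii), this is a flat of rank
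\[
(\rk P-1-\dim\sigma)+(s-1-\dim\rho)\;=\;r-1-\dim(\alpha\star\rho).
\]
This proves (M1). For a face $\alpha'\star\tau$ as above, we have
$z(\sigma')\supseteq z(\sigma)$ and $\tau^0\supseteq\rho^0$. The last
inclusion comes from Proposition~\ref{prop:nested} if $\tau$ is nonempty, and
from $K'\supseteq K$ if $\tau$ is empty. This proves (M2).

\smallskip\noindent\emph{Acyclicity.}
Let $F$ be a proper flat. For a transversal flat $K\supseteq F$, let $C(K)$ be
the subcomplex of $B(K)$ formed by the cells $\rho$ with
$\rho^0\supseteq F\setminus P$. The flat $z(\alpha\star\rho)$ contains $F$ if
and only if $K\supseteq F$ and $\rho^0\supseteq F\setminus P$. Hence
\begin{equation}
\label{eq:XF}
X_F\;=\;\bigcup_{\alpha=(\sigma,K),\ K\supseteq F}\overline\alpha*C(K).
\end{equation}
Proposition~\ref{prop:nested} shows that $C(K)\subseteq C(K')$ whenever
$K\subseteq K'$.

Suppose first that $F$ is not transversal. Then $F\setminus P$ spans a proper
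flat of $\Q|(K\setminus P)$, so every $C(K)$ is acyclic. We form the union
\eqref{eq:XF} in order of increasing $\dim\alpha$. The empty cell contributes
$C(E)$. Each later step attaches $\overline\alpha*C(K)$ along
$\partial\alpha*C(K)$, and both of these spaces are acyclic. By the
Mayer-Vietoris sequence, $X_F$ is acyclic.

Suppose next that $F$ is transversal. Then every $C(K)$ is empty, so $X_F$
consists of the nonempty cells $(\sigma,K)$ of $\widetilde Y$ with
$K\supseteq F$. By Lemma~\ref{lem:modular}(i), these are the cells
$(\sigma,F\vee z(\sigma))$ with $\sigma\in Y_{F\cap P}$. Thus $X_F$ and
$Y_{F\cap P}$ have isomorphic face posets. Since $F\vee P=E\ne F$, the flat
$F\cap P$ is a proper flat of $\M|P$, so $Y_{F\cap P}$ is acyclic. This proves
(M3).

\smallskip\noindent\emph{The converse.}
Let $K$ be the closure in $\M$ of a basis of $\Q$. It is transversal of rank
$s$, so $K\cap P$ has rank zero. By Lemma~\ref{lem:modular}(i) and
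\eqref{eq:rank}, the map $F\mapsto F\cap P$ is an isomorphism from the lattice
of flats containing $K$ to the lattice of flats of $\M|P$, and it lowers ranks
by $s$. If $X$ is any model of $\M$, then $X_K$, with the flats $z(c)\cap P$,
is a model of $\M|P$.
\end{proof}

\section{Matroids of Rank Four}
\label{sec:four}

Flats of rank one are modular, and matroids of rank at most two are
orientable. So part (a) of Theorem~\ref{thm:main} implies part (b) in rank at
most three. In rank four we again contract an element. The contraction may now
be non-orientable, and the nested models of Proposition~\ref{prop:nested} are
no longer available. We replace them by two lemmas on matroids of rank three.

Let $\Q$ be a matroid of rank three. Its \emph{points} and \emph{lines} are
the flats of rank one and two, and $ab$ is the line through the points $a$ and
$b$. As in Swartz's construction \cite[\S6]{Sw}, we start from a \emph{tree
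system}: for each point $a$, a tree $T_a$ whose vertices are the lines through
$a$. Two trees $T_a$ and $T_b$ meet only in the vertex $ab$. Let $\Gamma$ be
the union of the trees. To a vertex of $\Gamma$ we attach the line that it is,
to an edge of $T_a$ the point $a$, and to any $2$-cell added later the flat of
rank zero.

A \emph{triangle} is a set $t=\{a,b,c\}$ of three non-collinear points, and
its \emph{sides} are the lines $ab$, $ac$ and $bc$. Let $\pi_a$ be the path in
$T_a$ from $ab$ to $ac$, and define $\pi_b$ and $\pi_c$ in the same way. Any
two of these paths meet only in a common endpoint. Their union is therefore a
simple cycle $\gamma(t)$ in $\Gamma$.

\begin{lemma}
\label{lem:triangles}
For every tree system there is a set of triangles such that attaching a
$2$-cell along each of their cycles $\gamma(t)$ turns $\Gamma$ into a model
of~$\Q$.
\end{lemma}

\begin{proof}
We must show that $\Gamma$ is connected and that some of the cycles
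$\gamma(t)$ form a basis of $H_1(\Gamma;\Z)$. Replace each tree $T_a$ by the
star that joins a new vertex $a$ to all vertices of $T_a$. The result is the
point-line incidence graph $\Gamma'$. Sending an edge $\ell\ell'$ of $T_a$ to
the path $\ell,a,\ell'$ is a homotopy equivalence $\Gamma\to\Gamma'$. It takes
$\gamma(t)$, up to homotopy, to the hexagon formed by the points and sides
of~$t$.

Fix a point $o$, and choose a point $a_\ell$ on each line $\ell$ that misses
$o$. The edges of $\Gamma'$ at the lines through $o$, together with the edges
$\{\ell,a_\ell\}$, form a spanning tree of $\Gamma'$. The remaining edges are
the $\{\ell,b\}$ where $\ell$ misses $o$ and $b\ne a_\ell$ is a point of
$\ell$. The fundamental cycle of such an edge is the hexagon of the triangle
$\{o,a_\ell,b\}$. These triangles give the required basis.
\end{proof}

Next we construct one particular model $B$ of $\Q$ in which every triangle
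bounds a disk. Fix a point $f$. Let $T_f$ be a path through all the lines
containing $f$, in any order. For a point $a\ne f$, put $h(a)=af$, and let
$T_a$ be the star with center $h(a)$.

Let $\ell$ be a line that misses $f$. The vertices $h(a)$, for $a\in\ell$, are
distinct, and they are the neighbors of $\ell$ in $\Gamma$. List them in the
order in which they occur on $T_f$. For any two consecutive ones, attach a
$2$-cell along the cycle formed by the subpath of $T_f$ between them and their
two edges to $\ell$. These cells form a cone with apex $\ell$ over a subpath
of $T_f$. Let $B$ be the complex obtained by doing this for all such lines
$\ell$. It is a path with cones attached along subpaths, so it is
contractible. Hence $B$ is a model of $\Q$.

\begin{lemma}
\label{lem:disks}
For every triangle $t$ of $\Q$, there is a subcomplex $D(t)$ of $B$ which is a
disk with boundary $\gamma(t)$. Each vertex of $D(t)$ is a side of $t$ or a
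line through $f$.
\end{lemma}

\begin{proof}
For points $a,b\ne f$ with $h(a)\ne h(b)$, let $\Delta(a,b)$ be the part of
the cone with apex $ab$ that lies over the subpath from $h(a)$ to $h(b)$. This
subcomplex is a disk, bounded by that subpath and the two edges from $ab$ to
its ends. Up to renaming the points of $t=\{a,b,c\}$, there are three cases.

If $c=f$, take $D(t)=\Delta(a,b)$.

If $f\notin t$ and $h(a)=h(b)$, then this vertex is the side $ab$, and $h(c)$
is different from it. Take $D(t)=\Delta(a,c)\cup\Delta(b,c)$. These two disks
meet in a common boundary arc, and their union is bounded by the cycle
$ab,\,ac,\,h(c),\,bc$.

Otherwise $f\notin t$, the vertices $h(a),h(b),h(c)$ are distinct, and $h(b)$
lies between the other two. Take
$D(t)=\Delta(a,c)\cup\Delta(a,b)\cup\Delta(b,c)$. The second and third disks
are attached to the first along adjacent boundary arcs, and they meet each
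other only in $h(b)$. The union is a disk bounded by the cycle
$h(a),\,ab,\,h(b),\,bc,\,h(c),\,ac$.

In each case the boundary is $\gamma(t)$, and the vertices are as claimed.
\end{proof}

The model of a rank four matroid will have one cone for each hyperplane that
misses a fixed element. This is a geometric counterpart of the iterated
mapping cones in \cite{MN}. The base of a cone need not be embedded in $B$,
since it may fold back along an edge. The last sentence of
Lemma~\ref{lem:disks} ensures that such a fold never meets the rest of the
boundary of a cell.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume that $\M$ is simple of rank four. Fix $e\in E$. We identify the
flats of $\Q=\M/e$ with the flats of $\M$ that contain $e$. Let $B$ be the
model of $\Q$ constructed above, with its point $f$, its trees $T_a$ and its
vertices $h(a)$.

Let $K$ be a hyperplane of $\M$ with $e\notin K$. The map $G\mapsto G\vee e$
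sends the flats of $\M|K$ to flats of $\Q$ of the same rank. It preserves
joins, and $(G\vee e)\cap K=G$. We use it to regard the points, lines and
triangles of $\M|K$ as points, lines and triangles of $\Q$. Choose a tree
system $(T^K_a)$ for $\M|K$ as follows.
\begin{itemize}
\item If $f$ is a point of $\M|K$, then $T^K_f$ is the path that visits the
lines of $\M|K$ through $f$ in the same order as $T_f$.
\item For $a\ne f$, the tree $T^K_a$ is a star with center $u(a)$. We take
$u(a)=h(a)$ if $h(a)$ is a line of $\M|K$, and we choose $u(a)$ arbitrarily
otherwise.
\end{itemize}
Let $B^K$ be a model of $\M|K$ obtained from this system by
Lemma~\ref{lem:triangles}. We identify its $2$-cells with their triangles.

\smallskip\noindent\emph{The cells.}
For every such $K$ and every cell $\rho$ of $B^K$, including the empty cell,
we attach to $B$ a cell $[K,\rho]$ of dimension $\dim\rho+1$.
\begin{enumerate}
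\item[(0)] The cell $[K,\emptyset]$ is a new vertex, which we also call $K$.
\item[(1)] For a line $\ell$ of $\M|K$, the edge $[K,\ell]$ joins $K$ to the
vertex $\ell$ of $B$.
\item[(2)] For an edge $\varepsilon=\ell\ell'$ of $T^K_a$, the cell
$[K,\varepsilon]$ is attached along the simple cycle formed by $[K,\ell]$,
$[K,\ell']$ and the path from $\ell$ to $\ell'$ in $T_a$.
\item[(3)] For a $2$-cell $t=\{a,b,c\}$ of $B^K$, let $S_a$ be the union of
the closed cells $[K,\varepsilon]$, where $\varepsilon$ runs along the path
from $ab$ to $ac$ in $T^K_a$. Define $S_b$ and $S_c$ in the same way. The cell
$[K,t]$ is attached along
\[
\Sigma\;=\;D(t)\cup S_a\cup S_b\cup S_c .
\]
\end{enumerate}

We must show that $\Sigma$ is a $2$-sphere. Let $\pi_a$ be the path from $ab$
to $ac$ in the tree $T_a$ of $B$. We claim that $S_a$ is a disk with boundary
$[K,ab]\cup\pi_a\cup[K,ac]$, and that $S_a\cap D(t)=\pi_a$.

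Suppose that $a=f$, or that $u(a)=h(a)$, or that $ab$ and $ac$ are adjacent in
$T^K_a$. Then the paths of $T_a$ used in step (2) concatenate to $\pi_a$
without overlap. So $S_a$ is a cone over $\pi_a$ with $S_a\cap B=\pi_a$, and
the claim holds.

In the remaining case, $h(a)$ is not a line of $\M|K$, and the path in $T^K_a$
is $ab,\,u(a),\,ac$. The four lines $ab$, $ac$, $u(a)$ and $h(a)$ are
distinct. Then $S_a$ is the union of the two quadrilaterals
\[
K,\ ab,\ h(a),\ u(a)\qquad\text{and}\qquad K,\ ac,\ h(a),\ u(a),
\]
which meet in the arc $K,\,u(a),\,h(a)$. This union is a disk with the stated
boundary. Its intersection with $B$ consists of $\pi_a$ and the edge from
$h(a)$ to $u(a)$. The line $u(a)$ contains $a$ and differs from $af$, so it
misses $f$. It is not a side of $t$, because it differs from $ab$ and $ac$,
and $a\notin bc$. By Lemma~\ref{lem:disks}, it is not a vertex of $D(t)$.
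Hence $S_a\cap D(t)=\pi_a$, and the claim is proved.

Now $S_a\cap B\subseteq T_a$, and each edge of $S_a$ at the vertex $K$ has the
form $[K,\ell]$ with $a\in\ell$. Since $ab$ is the only line through both $a$
and $b$, the intersection $S_a\cap S_b$ is the closed edge $[K,ab]$. The same
holds for the other two pairs. So the four disks fit together like the facets
of a tetrahedron, and $\Sigma$ is a $2$-sphere. Attaching each $[K,t]$ by a
homeomorphism onto its sphere gives a regular CW-complex $X$.

\smallskip\noindent\emph{The flats.}
The cells of $B$ keep their flats, all of which contain $e$. To $[K,\rho]$ we
attach the flat of $\rho$ in $B^K$, regarded as a flat of $\M$ contained in
$K$. Conditions (M1) and (M2) are immediate from steps (0)--(3).

\smallskip\noindent\emph{Acyclicity.}
Let $F$ be a proper flat of $\M$. If $e\in F$, then $X_F=B_F$ is acyclic. If
$F$ is a hyperplane that misses $e$, then $X_F$ is a vertex. There remains the
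case where $e\notin F$ and $\rk F\le2$. Here $X_F\cap B=B_{F\vee e}$ is
acyclic. The other cells of $X_F$ are the $[K,\rho]$ with $F\subset K$ and
$\rho\in B^K_F\cup\{\emptyset\}$.

The boundary of $[K,\rho]$ consists of cells of $B$ and of the cells
$[K,\rho']$ with $\rho'<\rho$. Thus, for fixed $K$, the incidence numbers
among the cells $[K,\rho]$ form a system of signs on the cover relations of
the face poset of $B^K$, and this system satisfies $\partial^2=0$. On a
regular CW-complex, every such system agrees with the incidence numbers up to
reorienting the cells \cite[Chapter~IX, Theorem~7.2]{Ma}. Consequently the
chain complex of the pair $(X_F,B_{F\vee e})$ is the direct sum, over the
hyperplanes $K\supset F$ that miss $e$, of the augmented chain complexes of
$B^K_F$, shifted by one. Each summand is exact because $B^K$ is a model. Hence
$X_F$ is acyclic.
\end{proof}

\begin{example}
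Let $\M$ be the binary affine cube $AG(3,2)$. Its lines and planes are not
modular, and each single-element contraction is the non-orientable Fano plane.
So part (a) of Theorem~\ref{thm:main} gives nothing for $\M$. In the
construction above, $B$ has $f$-vector $(7,14,8)$. Seven hyperplanes miss $e$.
Each is a uniform matroid $U_{3,4}$, whose model has $f$-vector $(6,8,3)$. The
regular complex $X$ therefore has $f$-vector
\[
(7,14,8,0)+7\cdot(1,6,8,3)\;=\;(14,56,64,21).
\]
These are the Betti numbers of the matroid ideal.
\end{example}

\section{Families of Non-Orientable Matroids}
\label{sec:families}

We now apply Theorem~\ref{thm:main}(a) in arbitrary rank. A matroid is
\emph{supersolvable} if it has a maximal chain of modular flats. The first
corollary extends Novik's result on projective spaces \cite{No}. Its complexes
are close relatives of the rooted complexes of Bj\"orner and Ziegler
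\cite{BZ}, on which her construction is based.

\begin{corollary}
\label{cor:supersolvable}
Every supersolvable matroid has a model that is a simplicial complex.
\end{corollary}

\begin{proof}
Use induction on the rank. Let $P$ be the hyperplane in the modular chain, and
let $Y$ be a simplicial model of $\M|P$. Since $\M/P$ has rank one, all the
spaces $B(K)$ are the same point, and \eqref{eq:X} is the cone over
$\widetilde Y$. Each cell $(\sigma,K)$ of $\widetilde Y$ is a simplex. Its
vertices determine $\sigma$, and they determine its flat $K$ by
Lemma~\ref{lem:model}. So $\widetilde Y$ is a simplicial complex.
\end{proof}

\begin{example}
Let $E$ be a set of points in a finite projective space, and suppose that $E$
contains all points of a subspace $P$. For each flat $F$, the intersection of
$P$ with the span of $F$ consists of points of $F$. Hence $P$ is modular, and
$\M|P$ is supersolvable. So $\M$ has a model as soon as $\M/P$ is orientable.
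This is the case if $\M/P$ is graphic or cographic. It is also the case if $P$
has codimension at most two, whatever the points of $E$ outside $P$ may be.
\end{example}

The next corollary involves no visible modularity assumption.

\begin{corollary}
\label{cor:contraction}
If $\M/e$ is orientable for some element $e$, then $\M$ has a model. In
particular, every excluded minor for orientability has a model, and so does
the free extension of every paving matroid.
\end{corollary}

\begin{proof}
The flat $P=\cl(e)$ has rank at most one, so it is modular and $\M|P$ has a
model. The matroid $\M/P$ is a minor of $\M/e$, hence orientable. Now apply
Theorem~\ref{thm:main}(a). If $\M$ is the free extension by $e$ of a paving
matroid, then $\M/e$ is the truncation of that paving matroid. This truncation
is uniform, and therefore orientable.
\end{proof}

Paving matroids are plentiful enough to give a counting statement. Let $a_n$
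be the number of matroids on $\{1,\dots,n\}$, and let $b_n$ be the number of
those that have a model.

\begin{corollary}
We have $\ \log_2 b_n\ge\bigl(\tfrac14-o(1)\bigr)\log_2 a_n$.
\end{corollary}

\begin{proof}
Put $N_n=\frac1n\binom{n}{\lfloor n/2\rfloor}$. There are at least $2^{N_n}$
sparse paving matroids on $n$ elements, by the constructions of Knuth and of
Graham and Sloane; see \cite{BPP}. Bansal, Pendavingh and van der Pol
\cite{BPP} proved that $\log_2a_n\le(2+o(1))N_n$. Distinct matroids have
distinct free extensions, so Corollary~\ref{cor:contraction} gives
$\log_2b_n\ge N_{n-1}\ge\frac12N_n$.
\end{proof}

\begin{remark}
\label{rem:open}
We do not know whether every matroid has a model. Suppose not, and let $\M$ be
a counterexample of least rank. By Theorem~\ref{thm:main} and
Corollary~\ref{cor:contraction}, the matroid $\M$ has rank at least five, no
single-element contraction of $\M$ is orientable, and $\M$ has no modular flat
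of corank one or two. To carry the method of Section~\ref{sec:four} into rank
five, one would first need a rank four analogue of Lemma~\ref{lem:disks}, in
which every basis spans an embedded ball. We have not been able to prove such
an analogue.
\end{remark}

\end{document}
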